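\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\scr}{\mathscr}

\begin{document}

\title[Detachments of Hypergraphs by Least Squares]{Detachments of Hypergraphs: A Short Proof by Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To detach a hypergraph is to replace each vertex by several new ones and to distribute its incidences among them. Bahmanian proved that an edge-colored hypergraph can be detached so that degrees and edge multiplicities are as even as possible, both overall and in every color. We give a short, self-contained proof of the full theorem by showing that any simple detachment minimizing the sum of the squares of these numbers has the required properties. The only tool is that in a digraph with equal indegree and outdegree at each node, every arc lies on a directed cycle.
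\end{abstract}

\maketitle

\section{Introduction}
Informally, a detachment pulls each vertex of a hypergraph apart into several vertices, and it is \emph{fair} if the new vertices are treated as equally as integrality allows. Bahmanian \cite{Bah12} proved that edge-colored hypergraphs have fair detachments, where fairness is required of degrees and of multiplicities, in the whole hypergraph and in each color class (see Theorem \ref{main}). His theorem grew out of work on graphs by Hilton \cite{Hil84}, Nash-Williams \cite{NW87} and others. It implies Baranyai's theorem \cite{Bar75}, and it reduces to arithmetic the factorization problem for non-uniform hypergraphs studied by Berge and Johnson \cite{BJ77} and by Brouwer and Tijdeman \cite{BT81}.

The proof in \cite{Bah12} splits off one vertex at a time, as does the network flow proof of Baranyai's theorem by Brouwer and Schrijver \cite{BS79}. At each step it builds two laminar families and applies a rounding lemma of Nash-Williams \cite[Lemma 2]{NW87}. An induction then controls the ratios of the intermediate multiplicities to products of binomial coefficients. The later proof in \cite{Bah26a} follows the same plan and also controls connectivity, which we do not consider; see \cite{Bah26b} for recent applications.

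Our proof needs no intermediate hypergraphs, no laminar families, no rounding theorem and no binomial identities. We take a detachment that minimizes a sum of squares and compare two vertices by means of one integer matrix. The four fairness conditions all come from this matrix, and no fraction appears until we take averages in the last lines.

The closest earlier argument is due to Bryant \cite{Bry16} (see also Bryant and Maenhaut \cite{BM08} for graphs). He gave a short elementary proof that if every permutation of a vertex set $S$ is an automorphism of a hypergraph, then any edge-coloring can be rearranged so that each color class is almost regular on $S$. This corresponds to condition (A2) below in the case where the quotients in (A3) are integers; it does not address (A4). The idea of improving a coloring by exchanges between two vertices is taken from that work. Sums of squares and alternating cycles are also standard devices for balancing edge-colorings (compare de Werra \cite{dW71}) and for rounding matrices (compare \cite{Bar75}). What we add is an exchange that evens out multiplicities together with degrees, and the observation that it can carry an excess of multiplicity towards a deficit without increasing the sum of squares. The latter lets us compare two edges that differ in many vertices.

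Sections \ref{term} and \ref{amal} fix the language. The theorem and the one lemma we need are in Section \ref{result}, the proof of the theorem is in Section \ref{proofsec}, and Section \ref{cors} records some consequences.

\section{Terminology and definitions}\label{term}
We use the conventions of \cite{Bah12}. The positive integers are denoted by $\mathbb N$, and $a\approx b$ stands for $\lfloor b\rfloor\le a\le\lceil b\rceil$. The multiset in which $u_i$ occurs $m_i$ times is written $\{u_1^{m_1},\dots,u_r^{m_r}\}$.

A \emph{hypergraph} $\scr G$ has finite sets $V(\scr G)$ of \emph{vertices}, $E(\scr G)$ of \emph{edges} and $H(\scr G)$ of \emph{hinges}. Each hinge attaches one edge to one vertex, and each edge has at least one hinge. Let $H_{\scr G}(v,e)$ be the set of hinges attaching $e$ to $v$. We say that $e$ \emph{lies on} the multiset in which each vertex $v$ occurs $|H_{\scr G}(v,e)|$ times. The hypergraph is \emph{simple} if every edge lies on a set; several edges may lie on the same set.

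The \emph{degree} $d_{\scr G}(v)$ is the number of hinges at $v$, and the \emph{multiplicity} $m_{\scr G}(U)$ is the number of edges lying on the multiset $U$. A \emph{$k$-edge-coloring} is any assignment of colors $1,\dots,k$ to the edges, and $\scr G(j)$ is the spanning sub-hypergraph formed by the edges of color $j$.

\section{Amalgamations and detachments}\label{amal}
Let $\scr F$ be a $k$-edge-colored hypergraph and let $g:V(\scr F)\to\mathbb N$. Fix a set $W$ and a map $\Psi:W\to V(\scr F)$ with $|\Psi^{-1}(u)|=g(u)$ for all $u$. A \emph{$g$-detachment} of $\scr F$ is a hypergraph $\scr G$ on $W$, with the same colored edges and the same hinges, obtained by moving each hinge from its vertex $u$ to some vertex of $\Psi^{-1}(u)$. In turn, $\scr F$ is an \emph{amalgamation} of $\scr G$. Two distinct vertices with the same image under $\Psi$ are \emph{twins}. The \emph{type} of a set $A\subseteq W$ is the multiset in which each $u$ occurs $|A\cap\Psi^{-1}(u)|$ times.

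To construct a simple $g$-detachment, it suffices to choose for each edge $e$ a subset of $W$ whose type is the multiset on which $e$ lies in $\scr F$. The hinges in $H_{\scr F}(u,e)$ are then sent one to each chosen vertex of $\Psi^{-1}(u)$. Such a choice is possible exactly when $|H_{\scr F}(u,e)|\le g(u)$ for all $u$ and $e$, in which case $g$ is called \emph{simple}. The choices for different edges are independent. So in a simple $g$-detachment we may \emph{move} any edge to another set of the same type, and the result is again a simple $g$-detachment.

\begin{example}
Let $\scr F$ have one vertex $u$ and six edges lying on $\{u^2\}$, two in each of three colors, and let $g(u)=4$. One simple $g$-detachment puts all six edges on the same pair. Another is $K_4$, with its three perfect matchings as the color classes. Only the second satisfies the conditions of the next section.
\end{example}

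\section{Main Result}\label{result}
\begin{theorem}[Bahmanian {\cite[Theorem 4.1]{Bah12}}]\label{main}
If $\scr F$ is a $k$-edge-colored hypergraph and $g:V(\scr F)\to\mathbb N$ is simple, then $\scr F$ has a simple $g$-detachment $\scr G$ with the following properties. For all $u\in V(\scr F)$, all $v\in\Psi^{-1}(u)$, all $A\subseteq W$, say of type $\{u_1^{m_1},\dots,u_r^{m_r}\}$ with $u_1,\dots,u_r$ distinct, and all $1\le j\le k$,
\begin{itemize}
\item[\textup{(A1)}] $d_{\scr G}(v)\approx d_{\scr F}(u)/g(u)$;
\item[\textup{(A2)}] $d_{\scr G(j)}(v)\approx d_{\scr F(j)}(u)/g(u)$;
\item[\textup{(A3)}] $m_{\scr G}(A)\approx m_{\scr F}(\{u_1^{m_1},\dots,u_r^{m_r}\})\big/\prod_{i=1}^r\binom{g(u_i)}{m_i}$;
\item[\textup{(A4)}] $m_{\scr G(j)}(A)\approx m_{\scr F(j)}(\{u_1^{m_1},\dots,u_r^{m_r}\})\big/\prod_{i=1}^r\binom{g(u_i)}{m_i}$.
\end{itemize}
\end{theorem}

In \cite{Bah12} the set $A$ is listed by its parts $U_i=A\cap\Psi^{-1}(u_i)$. We call a simple $g$-detachment \emph{fair} if it satisfies (A1)--(A4).

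Let $M$ be an integer matrix whose rows and columns all sum to zero. A \emph{cycle} of $M$ is a $\{0,1,-1\}$-matrix $T$ of the same shape such that
\begin{itemize}
\item the rows and columns of $T$ all sum to zero;
\item $M$ is positive wherever $T$ is $1$, and negative wherever $T$ is $-1$;
\item no row of $T$ contains more than one $1$.
\end{itemize}
The following fact is well known.

\begin{lemma}\label{cycle}
For each nonzero entry of $M$, some cycle of $M$ is nonzero in that position.
\end{lemma}
\begin{proof}
Form a digraph whose nodes are the rows and the columns. Join row $j$ and column $c$ by $|M(j,c)|$ arcs, directed from $j$ to $c$ if $M(j,c)>0$ and from $c$ to $j$ if $M(j,c)<0$. Indegree equals outdegree at every node, so every arc lies on a directed cycle. (No arc leaves the set of nodes reachable from its head; hence none enters this set, which therefore contains its tail.) Take a directed cycle, with no repeated node, through an arc of the given entry. Put $T(j,c)=1$ if it steps from $j$ to $c$, put $T(j,c)=-1$ if it steps from $c$ to $j$, and put $T(j,c)=0$ otherwise. Each of its nodes is entered once and left once, so $T$ is a cycle of $M$.
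\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsec}
\subsection{Extremal choice of $\scr G$}
For a simple $g$-detachment $\scr G$, write $d_j=d_{\scr G(j)}$ and $m_j=m_{\scr G(j)}$ for $1\le j\le k$. We treat the whole hypergraph as one more color, counted negatively, by putting $d_0=-d_{\scr G}$ and $m_0=-m_{\scr G}$. Then for $v\in W$, $A\subseteq W$ and $0\le j\le k$,
\begin{equation}\label{sums}
\sum_{i=0}^k d_i(v)=0,\qquad \sum_{i=0}^k m_i(A)=0,\qquad d_j(v)=\sum_{B\ni v}m_j(B).
\end{equation}
The \emph{weight} of $\scr G$ is
\[
w(\scr G)=\sum_{j=0}^k\Big(\sum_{v\in W}d_j(v)^2+\sum_{A\subseteq W}m_j(A)^2\Big).
\]
Simple $g$-detachments exist because $g$ is simple. Call those of least weight \emph{optimal}. We show that every optimal detachment is fair.

\subsection{Relations between $\scr G$ and its switches}\label{switch}
Let $\scr G$ be a simple $g$-detachment and let $x,y$ be twins. For $A\subseteq W$, let $A'$ be the image of $A$ under the transposition of $x$ and $y$; it has the same type as $A$. Let $\scr A$ be the family of subsets of $W$ that contain $x$ but not $y$. Define a matrix $M$, with rows $0,\dots,k$, a column for each $A\in\scr A$, and one more column $\infty$, by
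\[
M(j,A)=m_j(A)-m_j(A'),\qquad M(j,\infty)=d_j(y)-d_j(x).
\]
The columns sum to zero by the first two equations of \eqref{sums}. The rows sum to zero by the third, since sets containing both $x$ and $y$ contribute equally to $d_j(x)$ and $d_j(y)$.

Let $T$ be a cycle of $M$. For each $1\le j\le k$ and $A\in\scr A$, move one edge of color $j$ from $A$ to $A'$ if $T(j,A)=1$, and from $A'$ to $A$ if $T(j,A)=-1$. The edge exists, because $m_j(A)>m_j(A')\ge0$ in the first case and $m_j(A')>m_j(A)\ge0$ in the second. We obtain a simple $g$-detachment $\scr G^*$, the \emph{switch} of $\scr G$ along $T$, whose degrees and multiplicities we mark with a star. For $0\le j\le k$ and $A\in\scr A$, it satisfies:
\begin{itemize}
\item[(B1)] $m_j^*(A)=m_j(A)-T(j,A)$ and $m_j^*(A')=m_j(A')+T(j,A)$;
\item[(B2)] $d_j^*(y)=d_j(y)-T(j,\infty)$ and $d_j^*(x)=d_j(x)+T(j,\infty)$;
\item[(B3)] $w(\scr G^*)=w(\scr G)-2\sum\big(|M(i,c)|-1\big)$, summed over all $(i,c)$ with $T(i,c)\ne0$.
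\end{itemize}
\begin{proof}
For $j\ge1$, (B1) holds by construction, and for $j=0$ it follows because the columns of $T$ sum to zero. Summing (B1) over $A\in\scr A$ gives (B2), because the rows of $T$ sum to zero. No other degree or multiplicity changes.

Each entry of $M$ is a difference $a-b$ of two numbers whose squares are terms of $w(\scr G)$, and different entries use different terms. If $t$ is the corresponding entry of $T$, then the switch replaces $(a,b)$ by $(a-t,b+t)$. When $t\ne0$ it is the sign of $a-b$, so $a^2+b^2$ decreases by $2t(a-b)-2t^2=2(|a-b|-1)$. This gives (B3).
\end{proof}

Every summand in (B3) is nonnegative, and by Lemma \ref{cycle} any nonzero entry of $M$ occurs in the sum for some $T$. Therefore:
\begin{itemize}
\item[(C)] If $\scr G$ is optimal, then so is every switch of $\scr G$, and all entries of $M$ lie in $\{0,1,-1\}$.
\end{itemize}

\subsection{$\scr G$ satisfies (A1)--(A4)}\label{finish}
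We claim that in every optimal detachment, for $0\le j\le k$,
\begin{itemize}
\item[(D1)] $|d_j(x)-d_j(y)|\le1$ for all twins $x,y$;
\item[(D2)] $|m_j(A)-m_j(B)|\le1$ for all $A,B\subseteq W$ of the same type.
\end{itemize}
\begin{proof}
Column $\infty$ in (C) gives (D1). Suppose that (D2) fails for some $j$. Among all optimal $\scr G$ and all sets $A,B$ of equal type with
\[
m_j(A)\ge m_j(B)+2,
\]
choose $\scr G,A,B$ with $|A\setminus B|$ least. As $A$ and $B$ are distinct and have the same type, there are twins $x\in A\setminus B$ and $y\in B\setminus A$. Use them in Section \ref{switch}. Then $A,B'\in\scr A$ and $|A'\setminus B|<|A\setminus B|$.

By minimality, $m_j(A')\le m_j(B)+1<m_j(A)$. So $M(j,A)>0$, and (C) gives $M(j,A)=1$. Hence $m_j(A')=m_j(B)+1$; in particular $A'\ne B$, that is, $A\ne B'$. By Lemma \ref{cycle}, $M$ has a cycle $T$ with $T(j,A)=1$. Row $j$ of $T$ contains no second $1$, so $T(j,B')\le0$. The switch $\scr G^*$ along $T$ is optimal by (C), and (B1) gives
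\[
m_j^*(A')=m_j(A')+1=m_j(B)+2,\qquad m_j^*(B)=m_j(B)+T(j,B')\le m_j(B).
\]
Thus $\scr G^*,A',B$ contradict the choice of $\scr G,A,B$.
\end{proof}

If finitely many integers differ pairwise by at most one, then each of them is the floor or the ceiling of their mean. The $g(u)$ vertices of $\Psi^{-1}(u)$ have total degree $d_{\scr F}(u)$ in $\scr G$ and $d_{\scr F(j)}(u)$ in $\scr G(j)$, so (D1) gives (A1) and (A2). There are $\prod_{i=1}^r\binom{g(u_i)}{m_i}$ sets of type $U=\{u_1^{m_1},\dots,u_r^{m_r}\}$. Their total multiplicity is $m_{\scr F}(U)$ in $\scr G$ and $m_{\scr F(j)}(U)$ in $\scr G(j)$, so (D2) gives (A3) and (A4). Theorem \ref{main} is proved. \qed

\section{Corollaries}\label{cors}
The proof also describes all fair detachments, and shows that one can be reached from any starting point.

\begin{corollary}
Let $\scr F$ and $g$ be as in Theorem \ref{main}. A simple $g$-detachment is fair if and only if it is optimal. Every simple $g$-detachment can be made fair by a sequence of switches.
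\end{corollary}
\begin{proof}
A list of integers that differ pairwise by at most one is determined, up to order, by its length and its sum. Hence all fair detachments have the same weight. This is the least weight, since optimal detachments are fair.

For the second assertion, consider only the detachments obtainable from the given one by sequences of switches. This class is closed under switching, so Section \ref{proofsec} applies unchanged with ``optimal'' meaning of least weight in the class.
\end{proof}

Finally we recall how the factorization theorem of \cite{Bah12} follows. Let $h_1,\dots,h_m\in\{1,\dots,n\}$ be distinct, and let $\lambda_1,\dots,\lambda_m,r_1,\dots,r_k\in\mathbb N$. Let $\scr K$ be the hypergraph on $n$ vertices that has $\lambda_j$ edges on each $h_j$-set for $1\le j\le m$, and no other edges.

\begin{theorem}[Bahmanian {\cite[Theorem 6.1]{Bah12}}]
The edges of $\scr K$ can be colored with $k$ colors so that every vertex has degree $r_i$ in color $i$, for $1\le i\le k$, if and only if there are nonnegative integers $a_{ij}$ with
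\[
\sum_{j=1}^m a_{ij}h_j=nr_i\quad(1\le i\le k),\qquad \sum_{i=1}^k a_{ij}=\lambda_j\binom n{h_j}\quad(1\le j\le m).
\]
\end{theorem}
\begin{proof}
Given the coloring, let $a_{ij}$ count the edges of color $i$ and size $h_j$. Conversely, given the $a_{ij}$, let $\scr F$ have a single vertex $u$, with $a_{ij}$ edges of color $i$ lying on $\{u^{h_j}\}$, and put $g(u)=n$. A fair $g$-detachment of $\scr F$ is a copy of $\scr K$ by (A3), and has degree $r_i$ in color $i$ at every vertex by (A2).
\end{proof}

Taking $m=\lambda_1=1$ and $r_1=\dots=r_k=1$ gives Baranyai's theorem that the complete $h$-uniform hypergraph on $n$ vertices splits into perfect matchings whenever $h$ divides $n$.

\end{document}
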